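# A short proof of the structure theorem for filtered chain complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every cofibrant tame parametrised chain complex over a field is a finite direct sum of interval spheres, and the list of summands is unique up to order. We prove this directly from the definitions. A cycle in the first non-zero stage determines a summand, and one linear form gives a retraction onto it. Uniqueness follows by counting dimensions.

## Introduction

Persistence starts from a chain complex that grows with a real parameter, and summarises it by a list of intervals. These intervals are usually read from homology. Chachólski, Giunti and Landi [3] read them from the complex itself, which also records intervals of length zero. Their invariants, the Betti diagrams, rest on a structure theorem [3, Theorem 4.2]: cofibrant tame parametrised chain complexes decompose uniquely into *interval spheres*.

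The aim of this note is a simpler proof of both parts of that theorem (see Theorem 2.2). Take a non-zero cycle $x$ that appears as early as possible, and a chain $y$ with $\delta y=x$ that appears as early as possible. Choose a linear form $\lambda$ with $\lambda(x)=1$ that vanishes on the boundaries of all chains appearing before $y$. Then
$$v\longmapsto \lambda(v)\,x+\lambda(\delta v)\,y$$
is a retraction onto the interval sphere spanned by $x$ and $y$. If $x$ never becomes a boundary, the same formula works with $y=0$.

The proof needs only that a vector outside a subspace can be separated from it by a linear form. It uses no basis, matrix reduction, model category axiom or Krull–Schmidt theorem. One construction handles intervals of finite, infinite and zero length.

**Related works.** The theorem goes back to Barannikov [1]. The usual proof chooses an ordered basis compatible with the filtration, performs triangular elimination, and checks that the resulting pivots pair up basis elements. See [1, 5, 12], the chain-level formulation in [4], and [9, Section 6.2]. Other approaches use Krull–Schmidt categories [8], non-Archimedean singular value decompositions in a more general setting [11], or matroid bases that are minimal for two filtrations [6].

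The closest proof is that of [3], turned into an algorithm in [2]. We keep its strategy of removing one summand at a time. In [3], the summand is selected at the first non-zero differential. Its inclusion is shown to be a cofibration (4.3–4.7 there), the lifting axiom gives a morphism into a larger interval sphere, and that morphism is shown to factor through the summand. Zero differentials are treated separately, and uniqueness is referred to Krull–Schmidt theory. Here the formula above replaces all these steps of the existence proof, and a dimension count gives uniqueness.

The ingredients have precedents. Without a filtration, the formula is the familiar cancellation of a pair of generators, as in [7]. Starting from an earliest vector is a folklore way to decompose persistence modules. Producing an invariant complement from one linear form is the idea of Pták's proof of the Jordan normal form [10]. The uniqueness count is standard, and uses the intersections of cycles and boundaries that appear in [5]. Our contribution is only their combination into a short proof.

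## 1. Tame parametrised chain complexes

This section recalls the definitions of [3]. Throughout, $K$ is an arbitrary field.

**1.1.** *Chain complexes.* Let $\mathrm{ch}$ be the category of non-negatively graded chain complexes of $K$-vector spaces of finite total dimension. We view such a complex as a vector space $V=\bigoplus_{n\ge0}V_n$ with a linear map $\delta$ of degree $-1$ satisfying $\delta\delta=0$.

**1.2.** *Tame functors.* Write $X^t$ for the value at $t$ of a functor $X\colon[0,\infty)\to\mathrm{ch}$. A sequence $0=\tau_0<\cdots<\tau_k$ **discretises** $X$ if the transition $X^s\to X^t$ is an isomorphism whenever $(s,t]$ contains no $\tau_a$. Functors admitting such a sequence are **tame**. With natural transformations, they form the category $\mathrm{tame}([0,\infty),\mathrm{ch})$.

**1.3.** *Cofibrant objects.* Let $0=\tau_0<\cdots<\tau_k$ discretise $W$ and $X$. By definition, $W\to X$ is a **cofibration** if $W^0\to X^0$ and the induced maps from the pushouts
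$$X^{\tau_{a-1}}\sqcup_{W^{\tau_{a-1}}}W^{\tau_a}\longrightarrow X^{\tau_a}\qquad(1\le a\le k)$$
are injective. The object $X$ is **cofibrant** if $0\to X$ is a cofibration. For $W=0$, the displayed maps are the transitions $X^{\tau_{a-1}}\to X^{\tau_a}$. Thus $X$ is cofibrant exactly when all its transitions are injective.

Up to isomorphism, a cofibrant object is therefore a **filtered complex**: an increasing family of subcomplexes $X^t$ of a complex $V$ in $\mathrm{ch}$, constant on each $[\tau_{a-1},\tau_a)$ and equal to $V$ on $[\tau_k,\infty)$. We call $V$ its **union**. A morphism of filtered complexes is a chain map between the unions that respects the filtrations. If a condition on the subcomplex $X^t$ holds for some $t$, then there is a least such $t$, which is one of the $\tau_a$.

## 2. Decomposition of cofibrant objects

**2.1. Definition.** Let $n$ be a natural number and $0\le s\le e\le\infty$, with $s<\infty$. The **interval sphere** $I^n[s,e)$ is the filtered complex
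$$
I^n[s,e)^t=
\begin{cases}
0 & \text{if } t<s,\\
Kx & \text{if } s\le t<e,\\
Kx\oplus Ky & \text{if } e\le t,
\end{cases}
$$
where $x$ is a cycle of degree $n$, and $y$ has degree $n+1$ with $\delta y=x$. The second case is absent if $s=e$, and the third is absent if $e=\infty$.

**2.2. Theorem** ([3, Theorem 4.2]).

1. *Every cofibrant object of $\mathrm{tame}([0,\infty),\mathrm{ch})$ is isomorphic to a finite, possibly empty, direct sum $\bigoplus_{i=1}^{l}I^{n_i}[s_i,e_i)$.*
2. *If two such direct sums are isomorphic, then their lists of triples $(n_i,s_i,e_i)$ agree up to a permutation.*

We prepare the proof by splitting off one interval sphere, and then by explaining how to count the summands.

**2.3. Proposition.** *Every non-zero filtered complex $X$ is a direct sum $I\oplus X'$, where $I$ is isomorphic to an interval sphere and $X'$ is a filtered complex.*

*Proof.* Let $V$ be the union of $X$. Make three choices.

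(a) Let $s$ be least with $X^s\neq0$, and let $n$ be least with $X^s_n\ne0$. Choose $x\neq 0$ in $X^s_n$. By the choice of $n$, we have $\delta x=0$.

(b) Let $e$ be least with $x\in\delta X^e_{n+1}$, and choose $y$ in $X^e_{n+1}$ with $\delta y=x$. If there is no such $e$, set $e=\infty$ and $y=0$.

(c) The subspaces $\delta X^t_{n+1}$, for $t<e$, are nested and do not contain $x$. Choose a linear form $\lambda\colon V_n\to K$ that vanishes on all of them and has $\lambda(x)=1$. Extend it by zero to the other degrees of $V$.

Since $X^t=0$ for $t<s$, we have $s\le e$. Hence $x$ and $y$ span a copy $I\subset X$ of $I^n[s,e)$, as in Definition 2.1. Define $p\colon V\to V$ by
$$p(v)=\lambda(v)\,x+\lambda(\delta v)\,y .$$
This linear map preserves degrees, because $\lambda$ vanishes outside degree $n$. It has three further properties.

* *It is a chain map.* We have $p(\delta v)=\lambda(\delta v)\,x$ and $\delta p(v)=\lambda(\delta v)\,\delta y$. If $e<\infty$, these agree by (b). If $e=\infty$, both vanish by (c).
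* *It maps $X^t$ into $I^t$.* If $t<s$, then $X^t=0$. If $s\le t<e$, then $\lambda\delta$ vanishes on $X^t$ by (c). If $e\le t$, then $I^t$ contains both $x$ and $y$.
* *It is the identity on $I$.* Indeed $p(x)=\lambda(x)\,x=x$ and, if $e<\infty$, also $p(y)=\lambda(x)\,y=y$.

Thus $p$ is a retraction of $X$ onto $I$. It follows that $X=I\oplus X'$, where $(X')^t=X^t\cap\ker p$. This is a filtered complex, discretised by the same sequence as $X$. $\square$

**2.4.** *Counting cycles.* For a filtered complex $X$ and a triple $(n,s,e)$ as in Definition 2.1, set
$$
c_X(n,s,e)=
\begin{cases}
\dim\,(X^s_n\cap\delta X^e_{n+1}) & \text{if } e<\infty,\\
\dim\,(X^s_n\cap\ker\delta) & \text{if } e=\infty.
\end{cases}
$$
These numbers are invariant under isomorphisms and additive over direct sums.

The cycles of $I^{n'}[s',e')$ form a single line. This line lies in degree $n'$, is present from $s'$ on, and consists of boundaries from $e'$ on. It therefore contributes $1$ to the count if $n'=n$, $s'\le s$ and $e'\le e$, and contributes $0$ otherwise. So, if $X\cong\bigoplus_i I^{n_i}[s_i,e_i)$, then
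$$c_X(n,s,e)=\#\{\,i\mid n_i=n,\ s_i\le s,\ e_i\le e\,\}.\tag{$*$}$$

*Proof of Theorem 2.2.* (2) The lists of two isomorphic sums give the same counts $(*)$. Deleting one copy of a common triple from each list preserves this, so we may assume that the lists have no triple in common. If they are not both empty, let $(n,s,e)$ be the lexicographically smallest triple occurring in either. The count at $(n,s,e)$ is then positive for the list containing this triple and zero for the other, a contradiction.

(1) By 1.3, we may assume that $X$ is a filtered complex. Use induction on the dimension of its union. If $X=0$, take the empty sum. Otherwise, write $X=I\oplus X'$ as in Proposition 2.3. The union of $X'$ has smaller dimension, so $X'$ is isomorphic to a finite direct sum of interval spheres. Hence so is $X$. $\square$

## 3. Other direct summands

This section is not needed for Theorem 2.2. It explains the role of choice (a), and relates it to the choice made in [3].

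Let $X$ be a filtered complex with union $V$. Let $I\subset X$ be any copy of $I^n[s,e)$, with generators $x$ and $y$ as in Definition 2.1, where $y=0$ if $e=\infty$. Consider the following subspaces of $V_n$:
$$A=\sum_{t<s}X^t_n,\qquad B=\sum_{t<e}\delta X^t_{n+1}.$$

**3.1. Proposition.** *The subobject $I$ is a direct summand of $X$ if and only if $x\notin A+B$.*

*Proof.* If $x\notin A+B$, choose $\lambda\colon V_n\to K$ vanishing on $A+B$ with $\lambda(x)=1$, and define $p$ as in the proof of Proposition 2.3. The checks made there apply with one change: for $t<s$, we have $p(X^t)=0$ because both $\lambda$ and $\lambda\delta$ vanish on $X^t$.

Conversely, let $r\colon X\to I$ be a retraction. It kills $A$, since $I^t=0$ for $t<s$. It kills $B$, since $r\delta=\delta r$ and $I^t_{n+1}=0$ for $t<e$. As $r(x)=x\ne0$, we get $x\notin A+B$. $\square$

**3.2.** *Choosing the cycle.* It is not enough for $x$ to lie outside $A$ and outside $B$. For example, in $I^0[1,4)\oplus I^0[2,3)$ the sum of the two generating cycles appears at $2$ and becomes a boundary at $4$. Yet $I^0[2,4)$ is not a summand, by Theorem 2.2. This difficulty disappears when one of the two subspaces is zero. The choice in [3] makes $B=0$, and choice (a) makes $A=0$.
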